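# Descent, gluing and products for factorization algebras without local constancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuoka proved a descent theorem, a gluing theorem and a product formula for locally constant factorization algebras on manifolds. We determine what happens without local constancy. On finite-dimensional spaces, Weiss descent implies Weiss hyperdescent. All factorization algebras glue when the target is compactly generated, but gluing fails on ℝ for a suitable presentable target. The product functor is fully faithful for compactly generated targets, and we identify its image. It is not essentially surjective, even for chain complexes on ℝ × ℝ. For constructible algebras we prove gluing and the product formula on topologically stratified conical spaces, for every presentable target and at the level of operads.

## 1. Introduction

### 1.1 Definitions

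Categories and operads are ∞-categories and ∞-operads. A *target* $\mathcal V$ is a presentably symmetric monoidal category. It is *compactly assembled* if its underlying category is a retract, by colimit-preserving functors, of a compactly generated category. Examples are spaces, spectra, $\mathrm{Cat}_\infty$ and the derived category $D(k)$ of a commutative ring. A topological space is *tame* if it is second countable, locally compact, Hausdorff and of finite covering dimension.

For a set $\mathfrak D$ of open subsets of $X$, let $\mathfrak D^\otimes$ be the operad with colours $\mathfrak D$ and one operation $(U_1,\dots,U_n)\to V$ whenever the $U_i$ are pairwise disjoint subsets of $V$. Write $\mathrm{Alg}_{\mathfrak D}$ for its algebras in $\mathcal V$, with the pointwise tensor product. A *prefactorization algebra* is an object $A$ of $\mathrm{Alg}_{\mathrm{Open}(X)}$. It is *multiplicative* if $\bigotimes A(U_i)\to A(\bigsqcup U_i)$ is an equivalence for every finite disjoint family, including the empty one.

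A *sieve* on $U$ is a downward closed set of open subsets of $U$. It is *covering* if its union is $U$. It is *Weiss* if every finite subset of $U$ lies in a member; finite subsets may always be empty. A functor $F$ on $\mathrm{Open}(X)$ is a *Weiss cosheaf* if $\operatorname{colim}_{\mathfrak S}F\simeq F(U)$ for every Weiss sieve $\mathfrak S$ on every $U$. This is the usual Čech descent for Weiss covers. A *factorization algebra* is a multiplicative prefactorization algebra which is a Weiss cosheaf [CG, KSW]. These form a category $\mathrm{Fact}(X)$.

Let $\mathrm{Fact}(X,Y)\subset\mathrm{Alg}_{\mathrm{Open}(X)}(\mathrm{Alg}_{\mathrm{Open}(Y)})$ consist of those $B$ for which all $B(U,-)$ and all $B(-,V)$ are factorization algebras. These are the factorization algebras on $X$ valued in factorization algebras on $Y$, with descent tested on values. Remark 6.3 treats descent tested inside $\mathrm{Fact}(Y)$. The *product functor* is
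$$\rho:\mathrm{Fact}(X\times Y)\to\mathrm{Fact}(X,Y),\qquad \rho A(U,V)=A(U\times V).$$

Let $X$ be tame and let $\delta:X\to\mathbb Z_{\ge0}$ be a function, thought of as the dimension of the stratum through a point. A *chart* is an open set $D$ admitting a homeomorphism $D\cong\mathbb R^k\times CL$, where $CL$ is the open cone on a compact space ($C\emptyset$ is a point), such that:

- $\delta=k$ on the *core* $\mathbb R^k\times\{0\}$;
- off the core, $\delta>k$ and $\delta$ depends only on the $L$-coordinate.

We call $X$ *conical* if every point lies in the core of a chart. The tame $C^0$ stratified spaces of [AFT] are examples. No smooth structure is involved. Open subsets, finite disjoint unions and products of conical spaces are conical; for products, add the functions $\delta$ and use $CL\times CL'\cong C(L*L')$.

An inclusion of charts is *neutral* if both have the same $k=\min\delta$. An algebra is *constructible* if it inverts neutral inclusions. We indicate this by a superscript $c$, imposed in each variable when there are two. Remark 6.4 compares this with the usual definition. Let $\mathrm{Ch}(X)$ be the set of charts, and let $\mathbb E_X$ be the operad obtained from $\mathrm{Ch}(X)^\otimes$ by inverting the neutral inclusions.

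### 1.2 Previous results

**Descent.** Matsuoka [Ma] proved that locally constant factorization algebras on manifolds satisfy descent for covers of the kind in Theorem A below. The case of factorizing covers is due to Ginot, Tradler and Zeinalian [GTZ]. For general algebras, Weiss descent and Weiss hyperdescent have been treated as different conditions; see [CS, Introduction].

**Gluing.** Matsuoka proved that locally constant factorization algebras form a sheaf of categories. Karlsson, Scheimbauer and Walde [KSW] proved this for constructible algebras on conically smooth spaces with "enough good disks". Carmona and Švraka [CS] gave another proof for manifolds with corners. For general factorization algebras, [KSW] describe gluing as "widely expected (and sometimes claimed)", with no proof in the literature.

**Products.** The locally constant product formula is due to Dunn, Lurie, Ginot and Matsuoka [Du, HA, Gi, Ma]. Ginot conjectured the constructible version, and [CS] proves it for manifolds with corners. An extension to conically smooth spaces by Švraka is announced in [CS], and [SSS] cites her thesis for additivity. I regard that case as known.

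Product formulas without constructibility are stated by Berry and Ayala–Berry [Be, AB], and in a sketch by Calaque reported in [Ma]. Theorem C(3) shows that, with the definitions above, such a formula needs an extra hypothesis. By Theorem A, requiring hyperdescent does not change this. I have not compared the conventions of those sources with ours in detail, and I use none of their results.

### 1.3 New results

**Theorem A (descent).** Let $X$ be tame, and let $F$ be a Weiss cosheaf on $X$ with values in any cocomplete category. Let $U\subset X$ be open, and let $\chi:C\to\mathrm{Open}(U)$ be a small diagram such that $\{c:S\subset\chi(c)\}$ is weakly contractible for every finite $S\subset U$. Then $\operatorname{colim}F\chi\simeq F(U)$. Moreover, the ∞-topos of Weiss sheaves on $X$ is hypercomplete.

**Theorem B (gluing).**

1. If $X$ is tame and $\mathcal V$ is compactly assembled, then factorization algebras are closed under tensor product, and $U\mapsto\mathrm{Fact}(U)$ is a sheaf of symmetric monoidal categories on $X$.
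2. There is a target for which both assertions fail on $\mathbb R$. It can be chosen to be an ∞-topos, or stable and linear over any given field.

**Theorem C (products).** Let $X,Y$ be tame and $\mathcal V$ compactly assembled.

1. The functor $\rho$ is fully faithful. Its essential image consists of those $B$ which satisfy *joint descent*: the functor $U\amalg V\mapsto B(U,V)$ is a Weiss cosheaf on $X\amalg Y$.
2. Joint descent holds if $Y$ is conical and every $B(U,-)$ is constructible. So the product formula holds for algebras which are constructible along just one factor.
3. If $X=Y=\mathbb R$ and $\mathcal V$ is spaces or $D(k)$ with $k\neq0$, then $\rho$ is not essentially surjective.

**Theorem D (constructible algebras).** Let $X,Y$ be conical and $\mathcal V$ any target.

1. For every basis $\mathfrak D$ of $X$ consisting of charts, restriction is a symmetric monoidal equivalence $\mathrm{Fact}^c(X)\simeq\mathrm{Alg}^c_{\mathfrak D}$.
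2. The assignment $U\mapsto\mathrm{Fact}^c(U)$ is a sheaf.
3. The functor $\rho$ gives an equivalence $\mathrm{Fact}^c(X\times Y)\simeq\mathrm{Fact}^c(X,Y)$.
4. There are equivalences of operads $\mathbb E_X\otimes\mathbb E_Y\simeq\mathbb E_{X\times Y}$ and, for each covering sieve $\mathfrak U$, $\operatorname{colim}_{U\in\mathfrak U}\mathbb E_U\simeq\mathbb E_X$.

What is new in Theorem D is the removal of smoothness and of the good disks hypothesis. Parts (2) and (3) also cover twisted products. For a bundle $\pi:E\to X$ of conical spaces with fibre $Y$, the category $\mathrm{Fact}^c(E)$ is the limit of the $\mathrm{Fact}^c(\pi^{-1}U)$ over the trivializing opens. Each trivialization identifies its term with $\mathrm{Fact}^c(U,Y)$.

## 2. Hypercosheaves on posets with points

A *poset with points* is a small poset $P$ with a family of subsets $P_t$, each nonempty, upward closed and downward directed. We call $t$ a point and write $t\in p$ for $p\in P_t$.

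Unless stated otherwise, the points of $\mathrm{Open}(X)$ are the finite subsets $S\subset X$, with $P_S=\{U:S\subset U\}$. The poset $P_{\le p}$ has the points $t\in p$. The points of a finite product are tuples of points. Thus $\mathrm{Open}(X)\times\mathrm{Open}(Y)=\mathrm{Open}(X\amalg Y)$.

The *stalk* of a presheaf of spaces $G$ is $G_t=\operatorname{colim}_{P_t^{op}}G$. Stalks preserve colimits and finite limits. The stalk of the representable $h_p$ is contractible if $t\in p$, and empty otherwise.

A *local equivalence* is a map inducing equivalences on all stalks. A *hypersheaf* is a presheaf which is local for these maps. Every presheaf has a local equivalence to a hypersheaf [HTT, 5.5.4.15–16].

A functor $F$ from $P$ to a cocomplete category extends by colimits to presheaves, and we use the same letter for the extension. It is a *hypercosheaf* if this extension inverts local equivalences. Equivalently, every $\mathrm{Map}(F(-),v)$ is a hypersheaf. Hypercosheaves are closed under pointwise colimits and under composition with colimit-preserving functors.

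We use three further terms.

- A *nice cover* of $p$ is a diagram $\chi:C\to P_{\le p}$ such that $\{c:t\in\chi(c)\}$ is weakly contractible for every $t\in p$. This is the condition of [HA, A.3.1] and [Ma]. Weiss sieves are nice covers.
- A monotone map $f:Q\to P$ is *admissible* if each $f^{-1}(P_t)$ is empty or is one of the $Q_s$.
- It is a *basis map* if $P$ and $Q$ have the same points, $Q_t=f^{-1}(P_t)$, and every element of $P_t$ lies above an element of $f(Q_t)$. Finite products of basis maps are basis maps.

**Lemma 2.1.**

(a) Hypercosheaves send nice covers to colimit diagrams.

(b) Precomposition with an admissible map preserves hypercosheaves and hypersheaves.

(c) $F$ is a hypercosheaf if and only if every $F|P_{\le p}$ is one.

(d) Restriction and left Kan extension along a basis map are inverse equivalences between the categories of hypercosheaves. The dual statement holds for hypersheaves.

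*Proof.* (a) The stalk of $\operatorname{colim}h_{\chi(c)}$ at $t$ is the classifying space of $\{c:t\in\chi(c)\}$. So the map from this colimit to $h_p$ is a local equivalence.

(b) Let $f_!$ be left adjoint to the restriction $f^*$ of presheaves. Checking on representables shows that $(f_!G)_t$ is naturally $\emptyset$ or $G_s$. So $f_!$ preserves local equivalences.

(c) One direction follows from (b). For the other, let $G\to G'$ be a local equivalence. Writing $G'$ as a colimit of representables expresses the map as a colimit of maps $G\times_{G'}h_p\to h_p$. Each of these is a local equivalence of presheaves on $P_{\le p}$.

(d) Both $f_!$ and $f^*$ preserve colimits and stalks. The unit and counit are local equivalences on representables, hence on all presheaves. Finally, the extension of $\mathrm{Lan}_fF$ to presheaves is $F\circ f^*$. ∎

The next lemma is the only place where compact assembly enters. Testing stalks against compact objects is a standard device; compare [Ha].

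**Lemma 2.2.** Let $\mu:\mathcal C\times\mathcal D\to\mathcal E$ be a functor of presentable categories preserving colimits in each variable, with $\mathcal D$ compactly assembled. If $F:P\to\mathcal C$ and $F':Q\to\mathcal D$ are hypercosheaves, then so is
$$F\boxtimes F':P\times Q\to\mathcal E,\qquad(p,q)\mapsto\mu(Fp,F'q).$$

*Proof.* If $i$ and $r$ exhibit $\mathcal D$ as a retract, replace $F'$ by $iF'$ and $\mu$ by $\mu(-,r-)$. So we may assume that $\mathcal D$ is compactly generated.

For a presheaf $G$ on $P\times Q$, define $\widetilde G:P^{op}\to\mathcal D$ by $\widetilde G(p)=F'(G(p,-))$. For compact $d$, the stalk of $\mathrm{Map}(d,\widetilde G)$ at $s$ is
$$\mathrm{Map}\big(d,\;F'(\operatorname{colim}_{p\in P_s^{op}}G(p,-))\big).$$
The stalk of the inner colimit at $t$ is $G_{(s,t)}$. Since $F'$ is a hypercosheaf, the functor $G\mapsto\mathrm{Map}(d,\widetilde G)$ preserves local equivalences.

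Fix $e\in\mathcal E$. Define $H:P^{op}\to\mathcal D$ by $\mathrm{Map}(d,H(p))=\mathrm{Map}(\mu(Fp,d),e)$. Every $\mathrm{Map}(d,H)$ is a hypersheaf. We have
$$\mathrm{Map}((F\boxtimes F')(G),e)\simeq\mathrm{Map}(\widetilde G,H)\simeq\int_{d\in\mathcal D^\omega}\mathrm{Map}\big(\mathrm{Map}(d,\widetilde G),\mathrm{Map}(d,H)\big).$$
The first equivalence is checked on representables. The second holds because $\mathcal D$ embeds fully faithfully in presheaves on its compact objects. Every term of the end inverts local equivalences in $G$. ∎

Call $F:P\to\mathcal V$ *strong* if $F^{\boxtimes n}$ is a hypercosheaf on $P^n$ for all $n$. The case $n=0$ is automatic. For compactly assembled $\mathcal V$, every hypercosheaf is strong. For any $\mathcal V$, the equivalence in Lemma 2.1(d) preserves strongness, because left Kan extension commutes with external products.

## 3. Proof of Theorem A

We use two standard facts.

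1. On a finite-dimensional compact metric space, a sheaf of spaces with contractible stalks is contractible [HTT, 7.2.3.6 and 7.2.1.12].
2. Sheaves on a compact Hausdorff space are equivalent to presheaves $\Phi$ on its closed subsets such that $\Phi(\emptyset)\simeq*$, binary unions go to pullbacks, and $\Phi(C)$ is the colimit over the closed neighbourhoods of $C$. The value on a point is the stalk [HTT, 7.3.4.9–10].

Fix a metric on $X$. For $Y\subset X$, let $\mathcal K(Y)$ be the set of compact subsets of $Y$, with the Hausdorff metric topology and with $\emptyset$ isolated. It is compact if $Y$ is.

A *block* is a nonempty compact subset $N\subset\mathcal K(X)$ which is closed under passage to compact subsets. A sieve *covers* $N$ if every $K\in N$ lies in a member of the sieve. For a presheaf $G$ on $X$, put
$$G(\mathfrak S)=\lim_{U\in\mathfrak S}G(U),\qquad G(N)=\operatorname*{colim}_{\mathfrak S\text{ covers }N}G(\mathfrak S).$$
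The colimit is filtered. For finite $S$ we have $G(\mathcal K(S))=G_S$.

**Lemma 3.1.**

(a) For a downward directed family of blocks, $G(\bigcap N_a)\simeq\operatorname{colim}G(N_a)$.

(b) For blocks $N,N'$, we have $G(N\cup N')\simeq G(N)\times_{G(N\cap N')}G(N')$.

*Proof.* (a) The compact sets lying in some member of a given sieve form an open subset of $\mathcal K(X)$. So a sieve covering $\bigcap N_a$ covers some $N_a$.

(b) Let $K^\varepsilon$ be the open $\varepsilon$-neighbourhood of $K$. Let $\mathfrak S_\varepsilon(N)$ be the sieve generated by the $K^\varepsilon$ with $K\in N$. We claim that any sieve $\mathfrak T$ covering $N\cap N'$ contains $\mathfrak S_\varepsilon(N)\cap\mathfrak S_\varepsilon(N')$ for small $\varepsilon$.

Otherwise there are opens $U_n\notin\mathfrak T$ with $U_n\subset K_n^{1/n}\cap(K'_n)^{1/n}$, where $K_n\in N$ and $K'_n\in N'$. Pass to a subsequence with $K_n\to K\in N$ and $K'_n\to K'\in N'$. Then $K\cap K'\in N\cap N'$, so it lies in some $V\in\mathfrak T$. By compactness, $K^\eta\cap(K')^\eta\subset V$ for some $\eta>0$. Hence $U_n\subset V$ for large $n$, a contradiction.

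The case $N'=N$ of the claim shows that the $\mathfrak S_\varepsilon(N)$ are coinitial among the sieves covering $N$. Also, $\mathfrak S_\varepsilon(N\cup N')=\mathfrak S_\varepsilon(N)\cup\mathfrak S_\varepsilon(N')$. A union of two sieves is, as a presheaf, their pushout over their intersection. Apply $\mathrm{Map}(-,G)$ and take the filtered colimit over $\varepsilon$. ∎

**Lemma 3.2.** Suppose $G_S\simeq*$ for all finite $S$. If every member of a block $N$ has at most $n$ elements, then $G(N)\simeq*$.

*Proof.* For $n=0$ we have $G(N)=G_\emptyset$. For $n>0$, let $N'\subset N$ be the block of members with fewer than $n$ elements. By induction, $G(N')\simeq*$.

For closed $C\subset N$, the set $C\cup N'$ is a block. By Lemma 3.1 and fact 2, the formula $\Phi(C)=G(C\cup N')$ defines a sheaf on $N$. Its stalk at $S$ is
$$G(\mathcal K(S)\cup N')\simeq G_S\times_{G(\mathcal K(S)\cap N')}G(N')\simeq*.$$

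The space of subsets of $X$ with at most $n$ elements is a countable union of compact subspaces homeomorphic to $K_1\times\dots\times K_m$, with $m\le n$ and $K_i\subset X$ disjoint compact sets. The product and countable sum theorems [En] give $\dim N\le n\dim X$. By fact 1, $G(N)=\Phi(N)\simeq*$. ∎

**Lemma 3.3.** If $G$ is a Weiss sheaf with $G_S\simeq*$ for all finite $S$, then $G(X)\simeq*$.

*Proof.* We first show that $G(X)$ is nonempty. Exhaust $X$ by compact sets $X_1\subset X_2\subset\cdots$. Let $L_n$ be the block of subsets of $X_n$ with at most $n$ elements. Start with $N_0=\{\emptyset\}$ and a point $s_0\in G(N_0)$.

Suppose a block $N_{n-1}$ and a point $s_{n-1}\in G(N_{n-1})$ are given. By Lemmas 3.1(b) and 3.2,
$$G(N_{n-1}\cup L_n)\simeq G(N_{n-1}).$$
So $s_{n-1}$ lifts to some $t\in G(\mathfrak S)$, where $\mathfrak S$ covers $N_{n-1}\cup L_n$. Since this block is compact and $X$ is locally compact, there are finitely many opens $V_j$ such that:

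- each $\overline V_j$ is compact and lies in a member of $\mathfrak S$;
- the sieve $\mathfrak T_n$ generated by the $V_j$ covers $N_{n-1}\cup L_n$.

Put $N_n=\bigcup_j\mathcal K(\overline V_j)$. Then $\mathfrak S$ covers $N_n$, so $t$ has images $s_n\in G(N_n)$ and $t_n\in G(\mathfrak T_n)$.

Every sieve covering $N_n$ contains $\mathfrak T_n$. Hence $\mathfrak T_n\subset\mathfrak T_{n+1}$, and restriction factors as
$$G(\mathfrak T_{n+1})\to G(N_n)\to G(\mathfrak T_n).$$
On path components it sends $t_{n+1}$ to $s_n$ and then to $t_n$. Therefore $G(\bigcup\mathfrak T_n)=\lim_nG(\mathfrak T_n)$ is nonempty. The sieve $\bigcup\mathfrak T_n$ is Weiss, so $G(X)$ is nonempty.

Now let $\sigma:S^k\to G(X)$ be a map. The fibre of $G\to G^{S^k}$ over $\sigma$ is again a Weiss sheaf with contractible stalks. It has a global section by the first part, so $\sigma$ is nullhomotopic. ∎

*Proof of Theorem A.* Let $G\to G'$ be a local equivalence of Weiss sheaves. Its fibre over a point of $G'(U)$ is a Weiss sheaf with contractible stalks on the tame space $U$. By Lemma 3.3, $G\to G'$ is an equivalence. Since ∞-connective maps are local equivalences, the Weiss topos is hypercomplete.

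Applying the same conclusion to a local equivalence from $G$ to a hypersheaf shows that every Weiss sheaf is a hypersheaf. Hence **on a tame space, Weiss cosheaves are the same as hypercosheaves**. Lemma 2.1(a) finishes the proof. ∎

## 4. Extending algebras from cells

Extension from a basis is the method of [CG, Ma, KSW]. The use of wreath products for additivity is Lurie's [HA]. We prove one extension result which covers both.

Let $Z$ be Hausdorff. We consider two kinds of category $\mathcal P$.

**(I)** $\mathcal P=\mathfrak D^\otimes$, for a basis $\mathfrak D$ of $Z$. An object is a finite tuple of members of $\mathfrak D$, called its *cells*.

**(II)** $Z=X\times Y$ and $\mathcal P=\mathfrak D^\otimes\wr\mathfrak E^\otimes$, for bases $\mathfrak D$ of $X$ and $\mathfrak E$ of $Y$.

- An object is a tuple $(U_i)_i\in\mathfrak D^\otimes$ of *columns*, together with a tuple $(V_{ij})_j\in\mathfrak E^\otimes$ for each $i$. Its *cells* are the $U_i\times V_{ij}$.
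- A morphism is a morphism $\alpha$ of $\mathfrak D^\otimes$, together with a morphism $(V_{ij})_j\to(V'_{\alpha(i)j})_j$ of $\mathfrak E^\otimes$ for each $i$ at which $\alpha$ is defined.
- A morphism is inert, or active, if all these constituents are.

In both cases, indexing the cells gives a functor $\mathcal P\to\mathrm{Fin}_*$. Let $\mathrm{Alg}(\mathcal P)$ be the category of functors $\mathcal P\to\mathcal V^\otimes$ over $\mathrm{Fin}_*$ which preserve inert morphisms. In case (II), [HA, Theorem 2.4.4.3] says that restriction to $\mathfrak D^\otimes\times\mathfrak E^\otimes$ is an equivalence
$$\mathrm{Alg}(\mathcal P)\simeq\mathrm{Alg}_{\mathfrak D}(\mathrm{Alg}_{\mathfrak E}).$$

Let $\mathcal P^\perp\subset\mathcal P$ be the full subcategory of disjoint objects. In case (I) this means that the cells are pairwise disjoint. In case (II) it means that the $U_i$ are pairwise disjoint and, for each $i$, so are the $V_{ij}$. Below, "relative" always refers to $\mathcal V^\otimes\to\mathrm{Fin}_*$.

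**Lemma 4.1.** Restriction $\mathrm{Alg}(\mathcal P)\to\mathrm{Alg}(\mathcal P^\perp)$ is an equivalence.

*Proof.* Every morphism of $\mathcal P$ factors essentially uniquely as an inert morphism, which deletes cells and columns, followed by an active one. If the target of an active morphism is in $\mathcal P^\perp$, so is its source.

For each cell $c$ of $x$ there is an inert morphism $x\to c$ to the object with just that cell and, in case (II), just its column. A functor $B$ over $\mathrm{Fin}_*$ is an algebra exactly when these morphisms exhibit every $B(x)$ as the relative product of the $B(c)$.

Let $B\in\mathrm{Alg}(\mathcal P^\perp)$ and $x\in\mathcal P$. The inert morphisms form a coreflective, hence coinitial, subcategory of $(\mathcal P^\perp)_{x/}$. On this subcategory, $B$ is a relative right Kan extension from the discrete set of morphisms $x\to c$. So the relative limit of $B$ over $(\mathcal P^\perp)_{x/}$ exists and is the relative product of the $B(c)$.

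Thus an extension of $B$ to $\mathcal P$ is an algebra exactly when it is a relative right Kan extension. Such extensions exist and are unique by [HTT, 4.3.2.15]. ∎

For $x\in\mathcal P^\perp$, let $x^\circ$ be obtained by deleting the empty cells, and then the columns without cells. There is an active morphism $x^\circ\to x$. Call $x$ *reduced* if $x^\circ=x$. Call an algebra $B$ *reduced* if $\mathbf 1\to B(c)$ is an equivalence for every empty cell $c$. In that case $B(x^\circ)\to B(x)$ is cocartesian.

The reduced objects and the active morphisms between them form, up to equivalence, a poset $\mathcal R$. Its elements are the finite sets $r$ of disjoint nonempty cells. In case (II), the projections of these cells to $X$ must be pairwise equal or disjoint. We have $r\le r'$ when each cell of $r$ lies in a cell of $r'$. Write $|r|$ for the union of the cells. The Hausdorff property gives:

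> $(*)$ Given a finite set $S\subset Z$ and neighbourhoods $N_s$ of its points, there is $r=\{c_s\}_{s\in S}\in\mathcal R$ with distinct cells and $s\in c_s\subset N_s$.

In case (II), take products of small disjoint neighbourhoods of the points in the two projections of $S$.

By $(*)$, the sets $\mathcal R_S=\{r:S\subset|r|\}$ make $\mathcal R$ a poset with points, and $|\cdot|:\mathcal R\to\mathrm{Open}(Z)$ is a basis map. An algebra $B$ gives a functor
$$\overline B:\mathcal R\to\mathcal V,\qquad\overline B(r)=\bigotimes_{c\in r}B(c).$$

**Proposition 4.2.** For any target, restriction to cells is an equivalence between:

(i) multiplicative prefactorization algebras on $Z$ whose underlying functor is strong;

(ii) reduced algebras $B\in\mathrm{Alg}(\mathcal P)$ for which $\overline B$ is strong.

*Proof.* Let $\mathcal O\subset\mathrm{Open}(Z)^\otimes$ consist of the disjoint tuples. By Lemma 4.1 we may work with the functor $\phi:\mathcal P^\perp\to\mathcal O$ which lists the cells. If $A$ is in (i), then $\overline{\phi^*A}\simeq A\circ|\cdot|$. By Lemma 2.1(d), $\phi^*$ maps (i) to (ii) and is conservative on (i).

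Let $B$ be in (ii). We show that its relative left Kan extension $A$ along $\phi$ exists, lies in (i), and has invertible unit $B\to\phi^*A$. By the universal property of relative Kan extensions [HTT, §§4.3.2–4.3.3], this gives a fully faithful left adjoint to a conservative functor, and proves the proposition.

Let $F$ be the left Kan extension of $\overline B$ to $\mathrm{Open}(Z)$. It is strong, and $F(|r|)\simeq\overline B(r)$.

*The diagram.* Fix $W=(W_k)_{k\in K}\in\mathcal O$. Let $J_W$ be the category of pairs $(x,\lambda:\phi x\to W)$, and put
$$D_W:J_W\to\mathcal V^K,\qquad D_W(x,\lambda)=\lambda_!B(x).$$
By [HTT, 4.3.1.9–10], $\operatorname{colim}D_W$ is the required relative colimit provided that it is preserved by each functor $\otimes_L:\mathcal V^K\to\mathcal V$, for $L\subset K$.

*Reduction to a poset.* Let $J'_W\subset J_W$ be the full subcategory on which $\lambda$ is active. Its inclusion has a left adjoint: delete the cells at which $\lambda$ is undefined, keeping all columns. So the inclusion is cofinal. The functor $D_W$ inverts the unit of this adjunction.

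Inside $J'_W$, the reduced objects form a coreflective subcategory, with coreflection $x\mapsto x^\circ$. Indeed, a morphism of $J'_W$ out of a reduced object is defined on all its cells, hence on all its columns, and it sends nonempty cells to nonempty cells. This subcategory is equivalent to the poset
$$\mathcal R(W)=\{r\in\mathcal R:\text{each cell of }r\text{ lies in some }W_k\}.$$
The functor $D_W$ inverts the counit $x^\circ\to x$. Consequently the colimits of $D_W$ and of all the $\otimes_LD_W$ can be computed over $\mathcal R(W)$.

*The colimits.* Put $W_L=\bigsqcup_{k\in L}W_k$, and let $r_L$ be the set of cells of $r$ in $W_L$. Composition with $W\to(W_L)$ gives a functor $J_W\to J_{(W_L)}$, along which $D_{(W_L)}$ restricts to $\otimes_LD_W$. Applying the two reductions in $J_{(W_L)}$ gives, naturally in $r\in\mathcal R(W)$,
$$\otimes_LD_W(r)\simeq\overline B(r_L)\simeq F(|r_L|).$$
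In particular, $D_W(r)\simeq(F(|r_k|))_{k\in K}$.

For finite $S\subset W_L$, the set of $r\in\mathcal R(W)$ with $S\subset|r|$ is nonempty and downward directed, by $(*)$. This has two consequences.

First, $r\mapsto(|r_k|)_{k\in L}$ is a nice cover of $(W_k)_{k\in L}$ in $\mathrm{Open}(Z)^L$. Since $F$ is strong,
$$\operatorname*{colim}_{r\in\mathcal R(W)}\bigotimes_{k\in L}F(|r_k|)\simeq\bigotimes_{k\in L}F(W_k).$$
So the relative colimit exists, and $A(W)=(F(W_k))_k$.

Second, $r\mapsto|r_L|$ is a nice cover of $W_L$. The structure map $\otimes_LA(W)\to A(W_L)$ is the map $\operatorname{colim}_rF(|r_L|)\to F(W_L)$, so it is an equivalence. For singletons $L$ this says that $A$ preserves inert morphisms. For $L=K$ it says that $A$ is multiplicative. The underlying functor of $A$ is $F$, so $A$ is in (i).

Finally, the unit is a map of algebras. On a single cell $c$ it is the equivalence $B(c)\simeq\overline B(c^\circ)\to F(|c^\circ|)$. ∎

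The following argument is due to [KSW].

**Lemma 4.3.** Let $\mathfrak D$ be a set of opens and $\mathfrak U$ a sieve. Then $(\mathfrak D\cap\mathfrak U)^\otimes$ is the colimit of the operads $(\mathfrak D\cap\mathrm{Open}(U))^\otimes$ over $U\in\mathfrak U$.

*Proof.* The dendroidal nerve embeds operads fully faithfully in presheaves of spaces on trees [HM]. So it suffices to check the claim on each tree. The value of the nerve on a tree is the set of its labellings by opens which are compatible with the operations. Every label is contained in the root label $V$. So a labelling occurs at $U$ exactly when $V\subset U$. The poset of such $U\in\mathfrak U$ has a least element if $V\in\mathfrak U$, and is empty otherwise. ∎

## 5. Gluing and the product formula

In this section $\mathcal V$ is compactly assembled. By Theorem A and Lemma 2.2, category (i) of Proposition 4.2 is $\mathrm{Fact}(Z)$ for tame $Z$. Category (ii) consists of the reduced $B$ for which $\overline B$ is a hypercosheaf.

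*Proof of Theorem B(1).* A finite tensor product of multiplicative algebras is multiplicative. Its underlying functor is the restriction of an external product along the diagonal $\mathrm{Open}(X)\to\mathrm{Open}(X)^n$, which is admissible. So $\mathrm{Fact}(X)$ is closed under finite tensor products.

Let $\mathfrak U$ be a covering sieve of $X$. It is a basis, so we can use case (I). By Lemma 4.3, $\lim_{U\in\mathfrak U}\mathrm{Fact}(U)$ is the category of those $B\in\mathrm{Alg}_{\mathfrak U}$ whose restriction to each $U\in\mathfrak U$ is a factorization algebra. Such a $B$ is reduced. By Proposition 4.2, it remains to show that $\overline B$ is a hypercosheaf.

For $r\in\mathcal R$ we have $\mathcal R_{\le r}=\prod_{c\in r}\mathcal R_{\le\{c\}}$ as posets with points. By multiplicativity on each cell, $\overline B|\mathcal R_{\le r}$ is the external product of the hypercosheaves $r'\mapsto B(|r'|)$ on the factors. Apply Lemmas 2.2 and 2.1(c).

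The restriction functors are symmetric monoidal, so we obtain a sheaf of symmetric monoidal categories. ∎

*Proof of Theorem C(1).* The map $(U,V)\mapsto U\times V$ is admissible, and so are the maps obtained by fixing one variable. Hence $\rho A$ lies in $\mathrm{Fact}(X,Y)$ and satisfies joint descent. Proposition 4.2, in case (II) with all opens as bases, shows that $\rho$ is fully faithful.

Let $B\in\mathrm{Fact}(X,Y)$ satisfy joint descent. It is reduced, by multiplicativity in each variable. By Theorem A, it is a hypercosheaf on $\mathrm{Open}(X)\times\mathrm{Open}(Y)$. We must show that $\overline B$ is a hypercosheaf on $\mathcal R$.

*Step 1: $\overline B$ inverts $r\le r'$ whenever $|r|=|r'|$.* The map is a tensor product over the cells $U\times V$ of $r'$. Each factor is induced by a morphism $(U_i;(V_{ij})_j)_i\to(U;V)$ with $U=\bigsqcup_iU_i$ and $V=\bigsqcup_jV_{ij}$ for every $i$. This morphism factors through $(U_i;V)_i$. Multiplicativity in $Y$ handles the first map, and multiplicativity in $X$ the second.

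*Step 2: if $F$ is the left Kan extension of $\overline B$ to $\mathrm{Open}(X\times Y)$, then $\overline B(r)\simeq F(|r|)$.* The inclusion $\mathcal R_{\le r}\subset\{r':|r'|\subset|r|\}$ has a right adjoint. It sends $r'$ to the set of nonempty intersections of a cell of $r'$ with a cell of $r$. By Step 1, $\overline B$ inverts the counit. So the colimit defining $F(|r|)$ can be computed on $\mathcal R_{\le r}$, which has the final object $r$.

*Step 3: comparison with a hypersheaf.* Fix $v\in\mathcal V$. Put $G=\mathrm{Map}(F(-),v)$, and choose a local equivalence $G\to G'$ to a hypersheaf. For $r=\{U_i\times V_{ij}\}\in\mathcal R$, consider
$$Q=\prod_i\mathrm{Open}(U_i)\times\prod_{i,j}\mathrm{Open}(V_{ij}),\qquad f:Q\to\mathrm{Open}(X\times Y),\quad f(U'_i,V'_{ij})=\bigcup_{i,j}U'_i\times V'_{ij}.$$
We make three observations.

- The map $f$ is admissible. Indeed, for finite $S\subset|r|$, the condition $S\subset f(q)$ says that each coordinate of $q$ contains a specified finite set. So $f^*G'$ is a hypersheaf.
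- For a point $t=(S_i,T_{ij})$ of $Q$, the set $f(Q_t)$ is a neighbourhood basis of the finite set $\bigcup S_i\times T_{ij}$. So $f^*G\to f^*G'$ is a local equivalence.
- By Step 2 and reducedness, $Ff(U'_i,V'_{ij})\simeq\bigotimes_{i,j}B(U'_i,V'_{ij})$, naturally on $Q$. This is an external power of $B$, restricted along the admissible map $q\mapsto(U'_i,V'_{ij})_{i,j}$. By Lemma 2.2 it is a hypercosheaf. So $f^*G$ is a hypersheaf.

It follows that $f^*G\simeq f^*G'$. Evaluating at the top element of $Q$ gives $G(|r|)\simeq G'(|r|)$. Thus $\mathrm{Map}(\overline B(-),v)\simeq G'\circ|\cdot|$, which is a hypersheaf. ∎

Tameness was used here only through Theorem A. So Theorems B(1) and C(1) hold for all Hausdorff spaces if "Weiss cosheaf" is replaced throughout by "hypercosheaf".

## 6. Constructible algebras

Let $Z$ be conical. A finite disjoint family $r$ of charts is *centred at* $S$ if $S$ consists of one point in the core of each chart. A relation $r\le r'$ is *neutral* if it gives a bijection of cells and each inclusion of cells is neutral.

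If $z$ is in the core of $D'$ and $D$ is a chart with $z\in D\subset D'$, then $z$ is in the core of $D$. So, under $(*)$, the families centred at $S$ are coinitial in $\mathcal R_S$. All relations between them are neutral.

We use Lurie's homotopy invariance theorem [HA, Proposition A.2.5]:

> Let $T$ be any topological space and $\pi:T\times\mathbb R\to T$ the projection. If a hypercomplete sheaf $E$ on $T\times\mathbb R$ is constant on every line $\{x\}\times\mathbb R$, then $\pi_*E$ is hypercomplete and $\pi^*\pi_*E\simeq E$.

**Lemma 6.1.** Let $\mathcal R$ be any set of finite disjoint families of charts of $Z$ which satisfies $(*)$, ordered as above. Let $F$ be a functor from $\mathcal R$ to a cocomplete category which inverts neutral relations. Then $F$ is a hypercosheaf, and its left Kan extension to $\mathrm{Open}(Z)$ inverts all neutral inclusions of charts.

*Proof.* Put $G=\mathrm{Map}(F(-),v)$. If $r\in\mathcal R$ is centred at $S$, then
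$$G(r)\simeq G_S.\tag{1}$$

Let $R(U)$ be the set of finite subsets of $U$. Give $R(Z)$ the topology with basis the $R(U)$, for $U$ open. Then $r\mapsto R(|r|)$ is a basis map to the poset of opens of $R(Z)$, taken with its ordinary points. Hypersheaves on that poset are the hypercomplete sheaves on $R(Z)$. By Lemma 2.1(d), there is a hypercomplete sheaf $G'$ on $R(Z)$ with a local equivalence $G\to G'(R(|\cdot|))$.

We claim that for every finite disjoint family of charts with union $U$, centred at $S$,
$$G'(R(U))\simeq G'_S.\tag{2}$$

Write each chart as a cone $CM$ with vertex at its point of $S$, using $\mathbb R^k\times CL\cong C(S^{k-1}*L)$. The function $\delta$ is constant on open rays. For $t\in\mathbb R$, define $h_t:U\to U$ on the radial coordinate by
$$u\mapsto\frac{u}{1+\max(t,0)\,u}.$$
These maps are $\delta$-preserving open embeddings, $h_0$ is the identity, and the $h_t(U)$ form a neighbourhood basis of $S$. The map
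$$H:R(U)\times\mathbb R\to R(U),\qquad H(T,t)=h_t(T),$$
is continuous. Let $E$ be the hypercompletion of $H^*G'$.

Fix $T$ and $t_0$, and choose $r\in\mathcal R$ centred at $h_{t_0}(T)$. Since $h_t$ preserves $\delta$, the family $r$ is centred at $h_t(T)$ for all $t$ near $t_0$. On that interval, the natural map from the constant sheaf $G(r)$ to $E|\{T\}\times\mathbb R$ is an equivalence on stalks, by (1). Sheaves on $\mathbb R$ are hypercomplete, so $E|\{T\}\times\mathbb R$ is locally constant, hence constant.

By Lurie's theorem, the restriction $E_t$ of $E$ to $R(U)\times\{t\}$ is hypercomplete, and $\Gamma(E)\simeq\Gamma(E_t)$. The map $H(-,t)$ is an open embedding with image $R(h_tU)$. So $H(-,t)^*G'$ is also hypercomplete, and its stalkwise equivalence to $E_t$ is an equivalence. The restriction map of $G'$ therefore factors as
$$G'(R(U))\to\Gamma(E)\xrightarrow{\ \simeq\ }G'(R(h_tU)).$$
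Taking $t=0$ shows that the first map is an equivalence. Letting $t\to\infty$ proves (2).

By (1) and (2), $G\simeq G'(R(|\cdot|))$, so $F$ is a hypercosheaf. By Lemma 2.1(d), $\mathrm{Map}(\mathrm{Lan}\,F(U),v)\simeq G'(R(U))$. If $D\subset D'$ is neutral, both charts are centred at any core point of $D$. So (2) gives the last assertion. ∎

A finite product of such posets $\mathcal R$ is a poset of the same kind for the disjoint union of the spaces. Hence **external products of functors as in Lemma 6.1 are hypercosheaves, for every target**. In particular, such functors are strong.

**Proposition 6.2.** In case (I) or (II), suppose the spaces are conical and the bases consist of charts. For any target, restriction $\mathrm{Fact}^c(Z)\to\mathrm{Alg}^c(\mathcal P)$ is an equivalence.

*Proof.* There are no empty cells, so every algebra is reduced. An inclusion of product charts is neutral exactly when both factors are. So in both cases a constructible $B$ gives a functor $\overline B$ which inverts neutral relations, and is therefore strong. Its extension under Proposition 4.2 is constructible by Lemma 6.1.

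Conversely, let $A\in\mathrm{Fact}^c(Z)$. It is a hypercosheaf by Theorem A, and its restriction to $\mathcal R$ is strong. So $A$ is strong. Now apply Proposition 4.2. ∎

*Proof of Theorem D.* (1) The equivalence is Proposition 6.2. External products of constructible factorization algebras are hypercosheaves, by the observation after Lemma 6.1 and by Lemma 2.1(d). Restricting to the diagonal shows that $\mathrm{Fact}^c(X)$ is closed under finite tensor products. So the equivalence is symmetric monoidal.

(2) For a covering sieve $\mathfrak U$, part (1) and Lemma 4.3 give
$$\mathrm{Fact}^c(X)\simeq\mathrm{Alg}^c_{\mathrm{Ch}(X)\cap\mathfrak U}\simeq\lim_{U\in\mathfrak U}\mathrm{Alg}^c_{\mathrm{Ch}(U)}\simeq\lim_{U\in\mathfrak U}\mathrm{Fact}^c(U).$$

(3) Let $A\in\mathrm{Fact}^c(X\times Y)$, and let $D\subset D'$ be neutral in $X$. Then $A(D\times-)\to A(D'\times-)$ is a map of multiplicative hypercosheaves and is an equivalence on charts. By Lemma 2.1(d) it is an equivalence. The same holds in the other variable, so $\rho A\in\mathrm{Fact}^c(X,Y)$.

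Let $\mathcal B\supset\mathrm{Fact}^c(X,Y)$ consist of those $B$ with $B(U,-)\in\mathrm{Fact}^c(Y)$ for all opens $U$, and $B(-,D)\in\mathrm{Fact}^c(X)$ for all charts $D$ of $Y$. Apply (1) in $Y$, interchange the variables, and apply (1) in $X$. This shows that restriction gives equivalences
$$\mathcal B\simeq\mathrm{Alg}^c_{\mathrm{Ch}(Y)}(\mathrm{Fact}^c(X))\simeq\mathrm{Alg}^c_{\mathrm{Ch}(Y)}(\mathrm{Alg}^c_{\mathrm{Ch}(X)}).$$
By case (II) of Proposition 6.2, the functor $\mathrm{Fact}^c(X\times Y)\to\mathcal B$ is therefore an equivalence. It factors through the full subcategory $\mathrm{Fact}^c(X,Y)$, which proves (3).

(4) We must show that, for every small operad $\mathcal Q$, the functors
$$\mathrm{Alg}_{\mathbb E_{X\times Y}}(\mathcal Q)\to\mathrm{Alg}_{\mathbb E_X}(\mathrm{Alg}_{\mathbb E_Y}(\mathcal Q)),\qquad\mathrm{Alg}_{\mathbb E_X}(\mathcal Q)\to\lim_{U\in\mathfrak U}\mathrm{Alg}_{\mathbb E_U}(\mathcal Q)$$
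are equivalences. We have proved this with any target $\mathcal V$ in place of $\mathcal Q$. Embed $\mathcal Q$ as a full suboperad of the target of presheaves on its symmetric monoidal envelope [HA, §2.2.4 and 4.8.1.12]. Every chart of $X\times Y$ contains a product chart by a neutral inclusion. Every chart of $X$ contains a chart in $\mathfrak U$ by a neutral inclusion. So in both cases an algebra takes values in $\mathcal Q$ if and only if its restriction does. ∎

*Proof of Theorem C(2).* Let $\mathcal R$ be the poset of all finite disjoint families of charts of $Y$. Let $\mathcal L$ be its localization at the neutral relations. The functor $r\mapsto B(-,|r|)$ factors through a functor
$$b:\mathcal L\to\mathrm{Fun}(\mathrm{Open}(X),\mathcal V)$$
whose values are hypercosheaves. By the co-Yoneda lemma, $b$ is a colimit of functors of the form $b(l)\otimes\mathrm{Map}_{\mathcal L}(l',-)$.

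By Lemma 6.1, $\mathrm{Map}_{\mathcal L}(l',-)$ is a hypercosheaf of spaces on $\mathcal R$. By Lemma 2.2, each term of the colimit is a hypercosheaf on $\mathrm{Open}(X)\times\mathcal R$. Hence so is the restriction of $B$ to that poset.

Each $B(U,-)$ is a hypercosheaf, so $B$ is the left Kan extension of this restriction. Lemma 2.1(d) now gives joint descent. ∎

**Remark 6.3 (descent inside $\mathrm{Fact}(Y)$).** Suppose $U\mapsto\bigotimes_kB(U,V_k)$ is a Weiss cosheaf for every finite tuple $(V_k)$. Then the descent cocones of $U\mapsto B(U,-)$ are objectwise relative colimits. So they are colimits in $\mathrm{Alg}_{\mathrm{Open}(Y)}$, and in any full subcategory containing them.

By Lemma 2.2, this applies to every $B\in\mathrm{Fact}(X,Y)$ when $\mathcal V$ is compactly assembled. So Theorem C(3) also holds if descent is tested inside $\mathrm{Fact}(Y)$.

It applies as well to $\rho A$ for constructible $A$, since $A$ is strong. Conversely, let $B$ be a constructible factorization algebra on $X$ with descent tested inside the cocomplete category $\mathrm{Fact}^c(Y)\simeq\mathrm{Alg}_{\mathbb E_Y}(\mathcal V)$. Choose $A\in\mathrm{Fact}^c(X\times Y)$ with the same restriction to product charts. By Theorem A and Lemma 2.1(d), $B$ and $\rho A$ are left Kan extensions of the same functor on families of charts of $X$. Hence $B\in\mathrm{Fact}^c(X,Y)$. So the two readings of Theorem D(3) agree.

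**Remark 6.4 (constructibility).** By Theorem A and Lemma 6.1, a factorization algebra is constructible once it inverts the neutral inclusions within one basis of charts. For stratified manifolds one usually asks that inclusions of abstractly isomorphic basic opens be inverted. Such inclusions are neutral. Conversely, given a neutral inclusion $D\subset D'$ of basic opens, shrinking about a core point gives $D_1\subset D'_1\subset D\subset D'$ with $D_1\cong D$ and $D'_1\cong D'$. By two-out-of-six, the definitions agree.

## 7. The counterexamples

Let $\overline{\mathbb N}=\{1,2,\dots,\infty\}$ be the one-point compactification of $\mathbb N$, with $1/\infty=0$. Let $\Lambda$ be the additive monoid of locally constant functions $\nu:\overline{\mathbb N}\to\mathbb Z_{\ge0}$. We write $1\in\Lambda$ for the constant function.

### 7.1 Proof of Theorem C(3)

The idea behind this example is the classical fact that the Hilbert cube has disjoint homotopy dense subsets.

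Let $\ell_n\subset\mathbb R^2$ be the closed segment from $(1/n,0)$ to $(0,1/n)$, so that $\ell_\infty$ is the origin. These segments are pairwise disjoint. For open $W\subset\mathbb R^2$, define topological spaces
$$T_\nu(W)=\prod_{n\in\overline{\mathbb N}}\mathrm{Sym}^{\nu(n)}(\ell_n\cap W),\qquad T(W)=\coprod_{\nu\in\Lambda}T_\nu(W).$$
Here $\mathrm{Sym}$ is the ordinary symmetric power, and the product has the product topology.

If $\nu(\infty)=0$, then $\nu$ has finite support. If $\nu(\infty)>0$ and $T_\nu(W)$ is nonempty, then $W$ contains the origin, and hence almost all the $\ell_n$. In either case, $T_\nu(W)$ is open in $T_\nu(\mathbb R^2)$.

*Multiplicativity.* Addition of configurations makes $T(\mathbb R^2)$ a topological commutative monoid, with submonoids $T(W)$. So $T$ is a prefactorization algebra, and $T(\emptyset)$ is a point. For disjoint $W_1$ and $W_2$, addition is a homeomorphism
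$$\coprod_{\nu_1+\nu_2=\nu}T_{\nu_1}(W_1)\times T_{\nu_2}(W_2)\cong T_\nu(W_1\sqcup W_2).$$
Indeed, when the right side is nonempty, only finitely many of its factors can split between $W_1$ and $W_2$: either $\nu$ has finite support, or almost all the $\ell_n$ lie in the $W_i$ containing the origin.

Let $B(U,V)$ be the weak homotopy type of $T(U\times V)$. It is multiplicative in each variable.

*Descent in each variable.* By symmetry it suffices to treat the first variable. Fix $V$, $\nu$ and a Weiss sieve $\mathfrak S$ on $U$. Put
$$O=T_\nu(U\times V),\qquad O'=\bigcup_{U'\in\mathfrak S}T_\nu(U'\times V).$$
The map $U'\mapsto T_\nu(U'\times V)$ preserves intersections. By Lurie's Seifert–van Kampen theorem [HA, A.3.1], its homotopy colimit over $\mathfrak S$ is $O'$. We must show that $O'\subset O$ is a weak equivalence.

For $N\in\mathbb N$, consider the homotopy of $T_\nu(\mathbb R^2)$ which slides all points on $\ell_n$ linearly to $(0,1/n)$, for every $n>N$. It does not change the first $N$ factors. Given a map of pairs $(D^k,S^{k-1})\to(O,O')$, compactness shows that for large $N$ this homotopy moves it through maps of pairs.

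At the end of the homotopy, the points of each configuration have only finitely many first coordinates, all in $U$. Since $\mathfrak S$ is Weiss, that configuration lies in $O'$. So $O'\subset O$ is a weak equivalence, and $B\in\mathrm{Fact}(\mathbb R,\mathbb R)$.

*Failure of joint descent.* Consider the pairs $(U,V)$ such that $U\times V$ misses $\ell_n$ for some finite $n$. They form a Weiss sieve on $\mathbb R\amalg\mathbb R$, because a finite set $S\times S'$ misses some $\ell_n$, and then so does a product neighbourhood of it.

The space $T_1(U\times V)$ is empty for every pair in this sieve, whereas $T_1(\mathbb R^2)$ is contractible. So joint descent fails, and $B$ is not in the image of $\rho$.

The functor $C_*(-;k)$ is symmetric monoidal and preserves colimits. Applying it gives an example in $D(k)$, whose joint descent map has $0\to k$ as a direct summand. ∎

### 7.2 Proof of Theorem B(2)

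This example is modelled on the classical fact that a product of spatial locales need not be spatial [Jo].

Let $M=2^{\mathbb N}$ be the Cantor space of subsets $m\subset\mathbb N$. Let $\mathcal V$ be the ∞-topos of sheaves on the complete Boolean algebra of regular open subsets of $M$, with the cartesian product. The frame map $O\mapsto\operatorname{int}\overline O$ induces a functor $j^*:\mathrm{Sh}(M)\to\mathcal V$. It preserves colimits and finite limits, and it inverts dense inclusions of open sets. In $\mathcal V$, the map $\emptyset\to*$ is not invertible.

Define continuous maps $\kappa_1,\kappa_2:M\times\overline{\mathbb N}\to\mathbb R$ by
$$\kappa_1(m,n)=\begin{cases}1/n&n\in m\\0&n\notin m,\end{cases}\qquad\kappa_2(m,n)=\begin{cases}2&n\in m\\2+1/n&n\notin m.\end{cases}$$
For open $W\subset\mathbb R$, put
$$O^i_\nu(W)=\{m:\kappa_i(m,\operatorname{supp}\nu)\subset W\},\qquad A_i(W)=j^*\coprod_{\nu\in\Lambda}O^i_\nu(W).$$
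The sets $O^i_\nu(W)$ are open because $\operatorname{supp}\nu$ is compact. We regard them as sheaves on $M$.

*Each $A_i$ is a factorization algebra.* The coproduct is a sheaf of submonoids of the constant sheaf $\Lambda$, so $A_i$ is a prefactorization algebra. The stalk of the coproduct at $m$ consists of the $\nu$ supported in $\kappa_i(m,-)^{-1}(W)$. For $W=\emptyset$ only $\nu=0$ occurs. For $W=W_1\sqcup W_2$, each such $\nu$ splits uniquely as a sum of locally constant functions supported over $W_1$ and $W_2$. So $A_i$ is multiplicative.

Let $\mathfrak S$ be a Weiss sieve on $U$. Since $O^i_\nu$ preserves intersections, its colimit over $\mathfrak S$ in $\mathrm{Sh}(M)$ is the union of its values. This union contains every $m\in O^i_\nu(U)$ for which $\kappa_i(m,-)$ has finite image. That is the case for finite $m$ when $i=1$, and for cofinite $m$ when $i=2$. Both classes are dense in $M$. So the union is dense in $O^i_\nu(U)$, and $j^*$ inverts the inclusion. Thus $A_i$ is a Weiss cosheaf.

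*The product fails descent.* Let $U=\mathbb R\setminus\{3/2\}$. Let $\mathfrak S$ consist of the opens $W\subset U$ which miss both $1/n$ and $2+1/n$ for some finite $n$. This is a Weiss sieve.

For every $m$ and $n$, either $\kappa_1(m,n)=1/n$ or $\kappa_2(m,n)=2+1/n$. Hence
$$O^1_1(W)\cap O^2_1(W)=\emptyset\quad\text{for }W\in\mathfrak S,\qquad O^1_1(U)\cap O^2_1(U)=M.$$
The descent map of $A_1\times A_2$ for $\mathfrak S$ is a coproduct of maps indexed by $\Lambda^2$, and its $(1,1)$ component is $\emptyset\to*$. So $A_1\times A_2$ is not a Weiss cosheaf on $U$.

*Gluing fails.* The algebra $A_1$ is terminal on $(1,\infty)$, and $A_2$ is terminal on $(-\infty,2)$. So $A_1|(-\infty,2)$ and $A_2|(1,\infty)$ agree on the overlap. Suppose they were the restrictions of a factorization algebra $A$ on $\mathbb R$. Multiplicativity would give, naturally in $W\subset U$,
$$A(W)\simeq A_1\big(W\cap(-\infty,\tfrac32)\big)\times A_2\big(W\cap(\tfrac32,\infty)\big)\simeq A_1(W)\times A_2(W).$$
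This contradicts the previous paragraph.

For a stable example over a field $k$, apply the colimit-preserving symmetric monoidal functor $\mathcal V\to\mathcal V\otimes D(k)$. Its target is nonzero, since a nonempty locale carries nonzero sheaves of vector spaces. The descent map above then has $0\to\mathbf 1$ as a direct summand, and the same argument applies. ∎
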